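\documentclass{article}
\usepackage{amssymb,amsmath}

\begin{document}
\title{Expansion of Euler's product $(1-x)(1-x^2)(1-x^3)\cdots$\\
by two reflections}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

1. Let
\[
s=(1-x)(1-x^2)(1-x^3)\cdots,
\]
regarded as a formal power series. To expand it we use its tails,
\[
P_m=(1-x^{m+1})(1-x^{m+2})\cdots\quad(m\geq 0),
\qquad P_m=0\quad(m<0).
\]
Then $P_0=s$, and $P_{m-1}=(1-x^m)P_m$ for every integer
$m$,\footnote{Tails that vanish for negative index are used in this way by
G.~E.~Andrews, {\em A simple proof of Jacobi's triple product identity},
Proc. Amer. Math. Soc. \textbf{16} (1965), 333--334.} that is,
\begin{equation}\label{tail}
P_m-P_{m-1}=x^mP_m.
\end{equation}

2. In what follows $k$ runs over all the integers. Put
\[
t_k=(-1)^kx^{k(3k-1)/2},\qquad S=\sum_k t_k,
\]
and for $n\geq 0$ form the finite sums
\[
A_n=\sum_k t_k\,P_{n+k}\,P_{n-k},\qquad
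B_n=\sum_k t_k\,P_{n-1+k}\,P_{n-k}.
\]
In $A_0$ only the term $k=0$ survives, so $A_0=s^2$. Moreover
\begin{equation}\label{limit}
A_n\equiv S\pmod{x^{n+1}}
\end{equation}
term by term, because $x^{|k|}$ divides $t_k$, while
$P_{n+k}P_{n-k}\equiv 1\pmod{x^{n+1-|k|}}$ for $|k|\leq n$.

3. For $n\geq 1$, apply \eqref{tail} once to the first tail and once to the
second:
\begin{align*}
A_n-B_n&=x^n\sum_k(-1)^kx^{k(3k+1)/2}\,P_{n+k}\,P_{n-k},\\
B_n-A_{n-1}&=x^n\sum_k(-1)^kx^{3k(k-1)/2}\,P_{n-1+k}\,P_{n-k}.
\end{align*}
The first sum is $A_n$, with $-k$ written for $k$. The second sum is zero,
since its terms $k$ and $1-k$ differ only in sign.\footnote{Both reflections
occur in work of Cigler, described in \S 7. Symmetrizing under $k\mapsto -k$
was used earlier, to shorten telescoping proofs for sums of this kind, by
P.~Paule, {\em Short and easy computer proofs of the Rogers--Ramanujan
identities and of identities of similar type}, Electron. J. Combin.
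\textbf{1} (1994), R10.} Adding the two lines gives $A_n-A_{n-1}=x^nA_n$, or
\begin{equation}\label{step}
A_{n-1}=(1-x^n)A_n.
\end{equation}

4. By \eqref{step} and \eqref{limit} we have, for every $n$,
\[
s^2=A_0=(1-x)(1-x^2)\cdots(1-x^n)\,A_n\equiv sS\pmod{x^{n+1}}.
\]
Hence $s^2=sS$, and so $s=S$, because $s$ has constant term $1$. This proves
Euler's pentagonal number theorem:\footnote{L.~Euler, {\em Evolutio producti
infiniti $(1-x)(1-xx)(1-x^3)(1-x^4)(1-x^5)(1-x^6)$ etc. in seriem simplicem}
(E541), Acta Acad. Sci. Petrop. \textbf{1780} (1783), part I, 47--55, \S 10;
translated by J.~Bell.}
\[
\prod_{m=1}^{\infty}(1-x^m)
=1+\sum_{k=1}^{\infty}(-1)^k\left(x^{k(3k-1)/2}+x^{k(3k+1)/2}\right).
\]
The identity also holds for every complex $x$ with $|x|<1$. Indeed, the partial
products converge locally uniformly in that disc, so the Taylor series of their
limit is the formal product.

\begin{center}
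{\Large The same series found without knowing it beforehand}
\end{center}

5. The proof is complete, but it can also be read as a way of finding the
series. Put $t_0=1$ and leave the other $t_k$ unknown. The two sums of \S 3
are then
\[
\sum_k x^kt_k\,P_{n+k}\,P_{n-k}
\qquad\textrm{and}\qquad
\sum_k x^{-k}t_k\,P_{n-1+k}\,P_{n-k}.
\]
The two reflections act on them exactly as before, provided that
\begin{equation}\label{rules}
t_{-k}=x^kt_k\qquad\textrm{and}\qquad t_k=-x^{2k-1}t_{1-k}.
\end{equation}
The first condition is empty for $k=0$ and is the same for $k$ as for $-k$.
The second is the same for $k$ as for $1-k$. It is therefore enough to impose
them for $k\geq 1$.

6. Used alternately, these conditions determine each term exactly once:
\[
\begin{array}{l|l}
t_1=-x\,t_0=-x & t_{-1}=x\,t_1=-x^2\\
t_2=-x^3t_{-1}=x^5 & t_{-2}=x^2t_2=x^7\\
t_3=-x^5t_{-2}=-x^{12} & t_{-3}=x^3t_3=-x^{15}\\
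t_4=-x^7t_{-3}=x^{22} & t_{-4}=x^4t_4=x^{26}.
\end{array}
\]
In general $t_k=-x^{3k-2}t_{k-1}$. Thus for $k\geq 1$ the terms $t_k$ and
$t_{-k}$ both have the sign $(-1)^k$, and their exponents are
\[
1+4+\cdots+(3k-2)=\frac{k(3k-1)}{2}
\qquad\textrm{and}\qquad\frac{k(3k+1)}{2}.
\]
This explains why the gaps $1,1,3,2,5,3,7,4,\ldots$ between consecutive
exponents interlace the odd numbers with the natural numbers: each of the two
progressions belongs to one reflection.\footnote{Niklaus I Bernoulli pointed
out this interlacing to Euler on October 24, 1742, and suggested that it might
admit a proof from the nature of the product. See J.~Bell, {\em Euler and the
pentagonal number theorem}, arXiv:math/0510054, Section 2.}

7. The recurrence \eqref{step} has a finite consequence, which connects it with
earlier work. Write $(x)_m=(1-x)\cdots(1-x^m)$, so that $P_m=s/(x)_m$ for
$m\geq 0$. Dividing $A_n=s^2/(x)_n$ by $s^2$ gives
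\begin{equation}\label{rogers}
\sum_{k=-n}^{n}\frac{(-1)^kx^{k(3k-1)/2}}{(x)_{n+k}(x)_{n-k}}=\frac{1}{(x)_n}.
\end{equation}
This identity is due to Rogers, and it is well known that Euler's theorem is
its limit.\footnote{L.~J.~Rogers, {\em On two theorems of combinatory analysis
and some allied identities}, Proc. London Math. Soc. (2) \textbf{16} (1917),
315--336. It is now called the Bailey pair B(1).} The closest argument that I
know is Cigler's.\footnote{J.~Cigler, {\em Simple proofs of Bressoud's and
Schur's polynomial versions of the Rogers--Ramanujan identities},
arXiv:math/0701802, Theorem 1.} He evaluates a sum $f(N,n)$ of products of
Gaussian binomial coefficients, which tends to the left side of \eqref{rogers}
as $N\to\infty$. Using the same reflections, both Pascal rules for those
coefficients, and two auxiliary sums, he shows that
\[
f(N+1,n)=f(N,n)+x^{N-n+1}f(N,n-1).
\]
This recurrence becomes a tautology as $N\to\infty$, so \S 3 is not its
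limiting case. Neither \eqref{rogers} nor the reflections are claimed as new.
What I have not seen elsewhere is their direct use in \S 3, where the
reflections produce the factor $1-x^n$ itself. This removes the parameter $N$,
the Gaussian coefficients and their Pascal rules.

8. It remains to compare \S\S 1--4 with the short proofs in common use. Euler
first turns the product into an auxiliary series. At each stage he splits all
its terms, shifts one half against the other, recombines them, and keeps track
of two terms left over.\footnote{See G.~E.~Andrews, {\em Euler's pentagonal
number theorem}, Math. Mag. \textbf{56} (1983), 279--284. A probabilistic form
of this argument is given by S.~Chern, S\'em. Lothar. Combin. \textbf{92}
(2025), B92c.} The shortest earlier algebraic proof known to me is that of
Shanks,\footnote{D.~Shanks, {\em A short proof of an identity of Euler}, Proc.
Amer. Math. Soc. \textbf{2} (1951), 747--749.} who establishes
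\[
\sum_{k=-n}^{n}t_k=\sum_{j=0}^{n}(-1)^jx^{nj+j(j+1)/2}\,\frac{(x)_n}{(x)_j}.
\]
This needs a second family of exponents, and its inductive step again requires
splitting, shifting, recombining and evaluating two end terms. The involutions
of Franklin and of Bressoud and Zeilberger require a passage to partitions and
a map defined by cases, which must be shown to be well defined and to invert
itself; Franklin's also has two exceptional families.\footnote{F.~Franklin,
C. R. Acad. Sci. Paris \textbf{92} (1881), 448--450; D.~M.~Bressoud and
D.~Zeilberger, {\em Bijecting Euler's partitions-recurrence}, Amer. Math.
Monthly \textbf{92} (1985), 54--55.} A proof through Jacobi's triple product
must first establish an identity in two variables.

The proof above uses no earlier result and no partitions. Its inductive step
has no cases, no limits of summation, no recombination of products and no
terms left over. It consists of two applications of \eqref{tail}, each followed
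by a visible symmetry, and the only exponents to be computed are
$k(3k-1)/2\pm k$. The cost is one cancellation of $s$ at the end. It is in
this sense that I regard it as simpler; in printed length it is comparable to
the proof of Shanks.

\end{document}
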